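# Supersymmetric Drinfeld–Sokolov reduction for modules and at every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suh proved that the BRST construction and the Hamiltonian reduction of the supersymmetric (SUSY) affine Poisson vertex algebra agree. We prove this for all modules and Hamiltonian algebras of Kazhdan–Lusztig type, and we give a closed formula for all terms of the W-algebra generators. At noncritical level, classical or quantum, we factor the SUSY BRST complex into the ordinary Drinfeld–Sokolov complex, free fields, and a complex with cohomology $\mathbb C$. At the critical level we prove that quantum SUSY reduction is exact and determine the SUSY W-algebra.

## 1. Known results and new results

Let $\mathfrak g$ be a simple Lie superalgebra with a nondegenerate even invariant form. Let $f$ be the odd nilpotent of an $\mathfrak{osp}(1|2)$ subalgebra, and put $F=-\frac12[f,f]$. The best previous results I know are these.

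* Madsen–Ragoucy [MR] and Molev–Ragoucy–Suh [MRS] constructed the quantum SUSY W-algebra. Its free generation is proved in [MRS], with explicit generators for principal $f$ in $\mathfrak{gl}(n+1|n)$.
* Suh [S2, §5] proved that the BRST cohomology of the universal SUSY affine Poisson vertex algebra (PVA) is its Hamiltonian reduction. In [S2, §6] she computed the generators to first order in the gauge variables, and their brackets. She left open the relation with the ordinary classical W-algebra. Determinant formulas for generators in special cases appear in [RSS].
* Genra–Song–Suh [GSS] for principal $f$, and Linshaw–Song–Suh in general, proved
$$W^k_{N=1}(\mathfrak g,f)\cong W^k(\mathfrak g,F)\otimes\mathcal F(\mathfrak g_0^f),\qquad k\ne-h^\vee, \tag{1}$$
where $\mathcal F$ is a free field algebra. I use the statement in [CKLSS, Theorem 3.2]. Their method compares the images of two Miura maps. Such a relation was anticipated in [MR].

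These results concern the universal algebras. We prove three extensions, for any finite-dimensional Lie superalgebra with such a form and any compatible good grading.

1. **Theorem 1** extends Suh's theorem from one algebra to a whole category of modules and algebras, at every level. It also gives the generators to all orders.
2. **Theorem 2** strengthens (1) to an isomorphism of complexes, and hence of reduction functors on all modules and in all degrees. It also holds classically, which answers Suh's question.
3. **Theorem 3** treats the critical level, where (1) fails. It gives the quantum form of Theorem 1 there, together with all operator products.

## 2. Definitions and statements

### 2.1. The affine algebras

Let $\mathfrak g$ be a finite-dimensional complex Lie superalgebra with a nondegenerate even supersymmetric invariant form $(\,|\,)$. Write $|a|$ for parity. Let $\mathfrak g=\bigoplus_{j\in\frac12\mathbb Z}\mathfrak g_j$ be the eigenspace decomposition of $\operatorname{ad}x$ for an even element $x$. Let $f\in\mathfrak g_{-1/2}$ be odd, and put
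$$F=-\tfrac12[f,f],\qquad \mathfrak n=\mathfrak g_{>0},\qquad \mathfrak g^f=\ker\operatorname{ad}f .$$
We assume the grading is *good*: $\operatorname{ad}F$ is injective on $\mathfrak n$. Since $(\operatorname{ad}f)^2=-\operatorname{ad}F$, so is $\operatorname{ad}f$. Every $\mathfrak{osp}(1|2)$ subalgebra gives such data.

Fix $\kappa\in\mathbb C$. Take generators $J_a,\psi_a$, linear in $a\in\mathfrak g$, of parities $|a|$ and $|a|+1$, with
$$[J_a{}_\lambda J_b]=J_{[a,b]}+\kappa\lambda(a|b),\qquad
[\psi_a{}_\lambda J_b]=\psi_{[a,b]},\qquad
[\psi_a{}_\lambda\psi_b]=\kappa(b|a). \tag{2}$$
They freely generate a PVA $P$ (the *classical* case) and a vertex algebra $\mathcal V^\kappa$ (the *quantum* case). The supersymmetry is the odd derivation $D\psi_a=J_a$, $DJ_a=\partial\psi_a$. We write $[a_\lambda b]=\sum\lambda^na_{(n)}b/n!$.

The SUSY bracket of [S2] is $[Da_\lambda b]+\chi[a_\lambda b]$ with $\lambda=-\chi^2$, and there $\bar a=\psi_a$ and $k=\kappa$. In (1), $\kappa=k+h^\vee$. Thus the critical level is $\kappa=0$.

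### 2.2. The BRST complex

Let $\mathfrak l$ be a finite-dimensional nilpotent Lie superalgebra with homogeneous basis $u_A$ and structure constants $f_{AB}^C$. Its ghost algebra $\mathrm{Gh}(\mathfrak l)$ has generators $b_A,c^A$ of parity $|A|+1$, with $[b_A{}_\lambda c^B]=\delta_A^B$. For currents satisfying $[\mu(u)_\lambda\mu(v)]=\mu([u,v])$, the standard BRST element [KRW] is
$$Q(\mu)=\sum_A(-1)^{|A|}\mu(u_A)c^A-\frac12\sum_{A,B,C}(-1)^{|A||C|}f_{AB}^C\,b_Cc^Ac^B .$$
It satisfies $[Q(\mu)_\lambda Q(\mu)]=0$. Quantum products are normally ordered. The cohomological degree is $\#c-\#b$.

Take $\mathfrak l=\mathfrak n\oplus\bar{\mathfrak n}$, where $\bar{\mathfrak n}$ is a parity-reversed abelian copy of $\mathfrak n$ and $[\bar u,v]=\overline{[u,v]}$. Put
$$\mu(u)=J_u,\qquad \mu(\bar u)=\psi_u-(f|u),\qquad Q=Q(\mu),\qquad d=Q_{(0)},\qquad \mathrm{Gh}=\mathrm{Gh}(\mathfrak l).$$
For a homogeneous basis $u_\alpha$ of $\mathfrak n$, denote the ghosts of $u_\alpha$ by $b_\alpha,c^\alpha$ and those of $\bar u_\alpha$ by $\bar b_\alpha,\bar c^\alpha$.

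This is the SUSY BRST complex written in components. Indeed, set $Dc^\alpha=(-1)^{|\alpha|}\bar c^\alpha$, $D\bar b_\alpha=-b_\alpha$ and $D^2=\partial$. Then $Q=DS$, where
$$S=\sum(-1)^{|\alpha|}\mu(\bar u_\alpha)c^\alpha+\frac12\sum(-1)^{|\alpha||\gamma|}f_{\alpha\beta}^\gamma\,\bar b_\gamma c^\alpha c^\beta .$$
The substitution $j_{\bar a}=\mathrm i^{|a|}\psi_a$, $\phi^{\bar\alpha}=\mathrm i^{|\alpha|}c^\alpha$, $\phi_\alpha=-\mathrm i^{-|\alpha|}\bar b_\alpha$ identifies $S$ with the element $d^{\mathrm i}$ of [S2]. The convention of [MRS] differs by rescaling $f$. Since $DQ=\partial S$, the operators $D$ and $d$ anticommute.

Give $J,b$ **weight** $1$, give $\psi,\bar b,\bar c$ weight $\frac12$, and give $c$ weight $0$. Let $\partial$ raise weight by $1$. Then $a_{(n)}b$ has weight $\operatorname{wt}a+\operatorname{wt}b-n-1$. All terms of $Q$ have weight at most $1$, so $d$ does not raise weight.

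### 2.3. Modules

Let $\mathfrak a$ be the Lie superalgebra of modes $J_{a(n)},\psi_{a(n)}$ with $n\ge0$. It contains $\mathfrak g=\{J_{a(0)}\}$. Let $\mathfrak m\subset\mathfrak a$ be the subalgebra with $a\in\mathfrak n$.

A *classical module* is a module over the supercommutative algebra $P$ with an $\mathfrak a$-action satisfying the Leibniz rule, such that modes with $n\gg0$ kill any given vector. A *quantum module* is a $\mathcal V^\kappa$-module. Either is a **KL-module** if $\mathfrak g$ acts locally finitely and there is a compatible $\frac12\mathbb Z$-grading by weight that is bounded below. No finite generation is assumed.

Put $C(M)=M\otimes\mathrm{Gh}$, with differential $d$ and cohomology $H(M)$. Classically, $C(M)=C(P)\otimes_PM$, and $d$ extends the differential of $C(P)$ and the Chevalley–Eilenberg differential of the $\mathfrak m$-module $M$.

Let $I\subset P$ be the ideal generated by all $\partial^n\mu(u_A)$, and put $\bar M=M/IM$. The *Hamiltonian reduction* of a classical module $M$ is $\bar M^{\mathfrak m}$. In particular, $W=\bar P^{\mathfrak m}$ is Suh's SUSY classical W-algebra.

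### 2.4. Gauge variables

Choose a graded complement $Y$ to $\mathfrak g^f$ in $\mathfrak g_{\le0}$. The pairing
$$\mathfrak n\times Y\to\mathbb C,\qquad (u,v)\mapsto(f|[u,v]) \tag{3}$$
is perfect, because on $\mathfrak n\times\mathfrak g_{\le0}$ its left kernel is zero and its right kernel is $\mathfrak g^f$.

The algebra $\bar P$ is polynomial in the $D^r\psi_a$, with $a$ in a homogeneous basis of $\mathfrak g^f\oplus Y$. Call the variables with $a\in Y$ the *gauge variables* $y_i$.

Each $\xi\in\mathfrak m$ acts on $\bar P$ as $\xi'+\xi''$. Here $\xi''$ is the derivation obtained by putting $f=0$. The derivation $\xi'$ has constant coefficients, and its only nonzero values on the variables are
$$J_{u(n)}'(\partial^n\psi_a)=(-1)^{|u|}n!\,(f|[u,a]),\qquad \psi_{u(n)}'(\partial^nJ_a)=n!\,(f|[u,a]).$$
By (3), $\mathfrak m$ has a basis $\xi_i$ with $\xi_i'=\partial/\partial y_i$. Define
$$N=\sum_i y_i\frac{\partial}{\partial y_i},\qquad T=\sum_i y_i\,\xi_i''.$$
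The image of $T$ lies in the ideal $(y)$. On that ideal, $N^{-1}$ divides each monomial by its degree in the $y_i$.

### 2.5. The theorems

**Theorem 1 (classical, every $\kappa$).** *Let $M$ be a classical KL-module.*

*(a) $H^i(M)=0$ for $i\neq0$, and naturally $H^0(M)\cong\bar M^{\mathfrak m}\cong\bar M/(y)\bar M$. This functor is exact.*

*(b) If $M$ is a SUSY PVA whose module structure comes from a homomorphism $P\to M$, then $H^0(M)\cong\bar M^{\mathfrak m}$ as SUSY PVAs.*

*(c) As a differential algebra with derivation $D$, $W$ is freely generated by*
$$\omega_a=\sum_{m=0}^{2j}(-N^{-1}T)^m\psi_a , \tag{4}$$
*where $a\in\mathfrak g^f\cap\mathfrak g_{-j}$ runs through a homogeneous basis of $\mathfrak g^f$.*

Suh's theorem is the case $M=P$ of (b). For $Y=[e,\mathfrak g_{<0}]$, formula (4) gives her generators, including the terms $\gamma_S^{\ge2}$ that [S2] leaves undetermined. For example, for $\mathfrak{osp}(1|2)$ in her normalization,
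$$\omega_F=\psi_F-\tfrac12\psi_H\psi_f-\tfrac\kappa2J_f-\tfrac\kappa4\psi_HJ_H-\tfrac{\kappa^2}2\partial\psi_H .$$

Now let $\kappa\ne0$. For $U\subset\mathfrak g$, let $\mathcal F(U)$ be the subalgebra generated by the $\psi_a$ with $a\in U$. Recall the Kac–Todorov decomposition [KT]. There is a unique quadratic expression $q_a$ in the undifferentiated $\psi$'s such that $\tilde J_a=J_a-q_a$ commutes with every $\psi_b$. Hence the SUSY affine algebra is $V\otimes\mathcal F(\mathfrak g)$, where $V$ is the ordinary affine algebra generated by the $\tilde J_a$. Its level is $\kappa(a|b)$ classically, and $\kappa(a|b)-\frac12\operatorname{str}(\operatorname{ad}a\operatorname{ad}b)$ in the quantum case.

Put $F_\kappa=F/\kappa$. Let $\Phi$ be the neutral free field algebra on $\mathfrak g_{1/2}$, with $[\Phi_u{}_\lambda\Phi_v]=(F_\kappa|[u,v])$. The ordinary Drinfeld–Sokolov complex [KRW] of a $V$-module $M$ is $C_{DS}(M)=M\otimes\Phi\otimes\mathrm{Gh}(\mathfrak n)$, with BRST element
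$$Q_{DS}=Q(\nu),\qquad \nu(u)=\tilde J_u+\Phi_u+(F_\kappa|u).$$
Here $\Phi_u=0$ for $u\in\mathfrak g_{\ge1}$. The automorphisms $t^{2\operatorname{ad}x}$ rescale $F$, so $H_{DS}(V)$ is the ordinary W-algebra of $(\mathfrak g,F)$.

**Theorem 2 (classical or quantum, $\kappa\neq0$).** *There is a differential graded free field algebra $K$ with $H(K)=\mathbb C$ such that, for every $V$-module $M$,*
$$C(M\otimes\mathcal F(\mathfrak g))\cong C_{DS}(M)\otimes\mathcal F(\mathfrak g_0^f)\otimes K$$
*as complexes. The isomorphism is $\mathrm{id}_M\otimes\Theta$ for a single automorphism $\Theta$ of $\mathcal F(\mathfrak g)\otimes\mathrm{Gh}$. Consequently, naturally in $M$,*
$$H^i(M\otimes\mathcal F(\mathfrak g))\cong H^i_{DS}(M)\otimes\mathcal F(\mathfrak g_0^f)\qquad(i\in\mathbb Z).$$
*If $M$ is a (Poisson) vertex algebra receiving a homomorphism from $V$, these maps are algebra isomorphisms. In general they are module isomorphisms over the isomorphism for $M=V$.*

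The quantum case $M=V$ recovers (1). The classical case $M=V$, together with the BRST description of $\mathcal W(\mathfrak g,F)$ in [S1], answers Suh's question at nonzero level:
$$\mathcal W(\bar{\mathfrak g},f)\cong\mathcal W(\mathfrak g,F)\otimes\mathcal F(\mathfrak g^f_0).$$

**Theorem 3 (quantum, $\kappa=0$).**

*(a) For every quantum KL-module $M$, $H^i(M)=0$ for $i\ne0$, so $H^0$ is exact. Moreover, $M$ has a canonical filtration such that $\operatorname{gr}M$ is a classical KL-module and $\operatorname{gr}H^0(M)$ is its Hamiltonian reduction.*

*(b) At $\kappa=0$, the elements (4) are polynomials in the undifferentiated $\psi$'s. Their classical brackets have the form $(D\omega_a)_{(0)}\omega_b=\beta_{ab}(\omega)$, for polynomials $\beta_{ab}$ without derivatives. The quantum SUSY W-algebra $H^0(\mathcal V^0)$ is freely generated by fields $\Omega_a,D\Omega_a$ satisfying*
$$[\Omega_a{}_\lambda\Omega_b]=0,\qquad [D\Omega_a{}_\lambda\Omega_b]=\beta_{ab}(\Omega).$$

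The remaining brackets follow by applying $D$. Thus the brackets of the generators have no quantum corrections at the critical level.

I do not prove a general vanishing theorem at noncritical quantum level. Theorem 2 shows that this question is equivalent to the one for ordinary reduction.

## 3. Proof of Theorem 1

The two steps of Koszul regularity and gauge fixing follow the pattern of Gan–Ginzburg [GG] and, for Lie algebras at classical level zero, Arakawa [A2]. Here there are bosonic ghosts and the BRST bicomplex is unbounded, so a separate argument is needed to combine the steps.

For an $\mathfrak m$-module $X$, let $\mathrm{CE}(X)=X\otimes\mathbb C[\partial^nc^A]$ be the Chevalley–Eilenberg complex. We have
$$db_A=\mu(u_A)+(\text{terms } bc). \tag{5}$$
So dividing $C(M)$ by all $\partial^nb_A$ and $\partial^ndb_A$ gives a map of complexes
$$\rho_M:C(M)\to\mathrm{CE}(\bar M).$$
We will show that $\rho_M$ is a quasi-isomorphism.

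**Lemma 1.** *As a complex of $W$-modules, $\mathrm{CE}(\bar P)$ is the direct sum of $W$ and a contractible complex. The map $W\to\bar P/(y)$ is an isomorphism, with inverse $\omega=\sum_{m\ge0}(-N^{-1}T)^m$.*

*Proof.* Put $\mathcal E=\mathrm{CE}(\bar P)$. Choose ghost variables $c^i$ so that $dp=\sum c^i\xi_ip$ for $p\in\bar P$. Let $\mathcal E_+$ be the ideal generated by the $y_i$ and $c^i$. Write $d=d'+d''$ with $d'=\sum c^i\partial/\partial y_i$. Let $h$ be the odd derivation with $h(c^i)=y_i$ and $h(\bar P)=0$. Then
$$\Lambda:=[d,h]=\tilde N+\tilde T ,$$
where $\tilde N=[d',h]$ counts the $y$'s and $c$'s, and $\tilde T=[d'',h]$. These operators restrict to $N$ and $T$ on $\bar P$. The images of $d,h,\tilde N,\tilde T$ lie in $\mathcal E_+$.

Give $D^r\psi_a$ *height* $j$ if $a\in\mathfrak g_j$, and give $c^i$ the height of $y_i$. All heights in $\mathcal E$ are nonpositive. If $\xi_i$ is a mode of an element of $\mathfrak g_j$, then $\xi_i''$ raises height by $j$, and $c^i$ has height $\frac12-j$. It follows that $d''$ raises height by $\frac12$, both on $\bar P$ and on the ghosts. Since $h$ preserves height, $\tilde T$ also raises it by $\frac12$.

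Hence $\tilde N^{-1}\tilde T$ is locally nilpotent, and $\Lambda$ is invertible on $\mathcal E_+$. Therefore $\mathcal E=\ker\Lambda\oplus\mathcal E_+$, and $h\Lambda^{-1}$ contracts $\mathcal E_+$. This contraction is $W$-linear, because $h$ and $\Lambda$ are derivations that kill $W$.

All positive degrees lie in $\mathcal E_+$, so $\ker\Lambda\subset\bar P$. Also $d(\ker\Lambda)\subset\ker\Lambda\cap\mathcal E_+=0$. Thus $\ker\Lambda=W$, and $W\cong\mathcal E/\mathcal E_+=\bar P/(y)$.

Finally, if $p$ does not involve the $y_i$, then $(N+T)\omega(p)=0$ by telescoping, and $\omega(p)\equiv p$ modulo $(y)$. ∎

Both $W$ and $(y)$ are $D$-stable. Lemma 1 and the height bound therefore prove (c).

Every vector of a KL-module lies in a finite-dimensional $\mathfrak a$-submodule. This holds because $\mathfrak g$ acts locally finitely and the other modes lower weight. On such a submodule $\mathfrak m$ acts nilpotently, since it raises the generalized eigenvalues of $J_{x(0)}$. In particular, every nonzero $\mathfrak m$-subquotient of a KL-module has a nonzero invariant vector.

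**Lemma 2.** *For a classical KL-module $M$, multiplication $\bar P\otimes_W\bar M^{\mathfrak m}\to\bar M$ is bijective, and $\mathrm{CE}(\bar M)$ has no cohomology in positive degree.*

*Proof.* Put $Z=\bar M^{\mathfrak m}$. By Lemma 1, the complex $\mathrm{CE}(\bar P\otimes_WZ)=\mathcal E\otimes_WZ$ has cohomology $Z$, in degree zero. So multiplication is bijective on invariants.

The action of $\mathfrak m$ is locally nilpotent on both sides. The kernel has no invariants, so it is zero. The long exact sequence then shows that the cokernel has no invariants, so it is zero too. ∎

**Lemma 3.** *The functor $M\mapsto\bar M$ is exact on classical KL-modules.*

*Proof.* Write $z$ for the family of generators $\partial^n\mu(u_A)$ of $I$. It suffices to show $\operatorname{Tor}_1^{\mathbb C[z]}(\mathbb C,M)=0$.

Let $P_m\subset P$ be generated by the $\partial^nJ_a,\partial^n\psi_a$ with $n\le m$. It is Noetherian and $\mathfrak a$-stable. Let $z_1,\dots,z_s$ be the members of $z$ in $P_m$, and let $I_m\subset P_m$ be the ideal they generate. The module $M$ is the directed union of the spaces $P_mU$, with $U$ a finite-dimensional $\mathfrak a$-submodule. Since Tor commutes with filtered colimits, it suffices to prove
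$$\operatorname{Tor}_{>0}^{\mathbb C[z_1,\dots,z_s]}(\mathbb C,P_mU)=0 .$$

These groups are killed by $I_m$. We may therefore localize at the even elements of $1+I_m$. We obtain a Noetherian superalgebra $R$ with $I_m$ in its Jacobson radical, and a finitely generated $R$-module $M'$. The $\mathfrak a$-action extends to both.

Consider the $s$ modes $\eta=J_{v(n)},\psi_{v(n)}$, with $n\le m$ and $v$ in a homogeneous basis of $Y$. Suppose $v\in\mathfrak g_{1/2-j}$ and $z_l$ comes from an element of $\mathfrak g_{j'}$. By (2):

* if $j'>j$, then $\eta(z_l)\in I_m$;
* if $j'=j$, then $\eta(z_l)$ is constant modulo $I_m$, and these constants form an invertible matrix by (3).

So modulo $I_m$ the matrix $(\eta(z_l))$ is block triangular with invertible diagonal blocks. Hence it is invertible over $R$. Taking $R$-linear combinations of the modes gives operators $\eta_1,\dots,\eta_s$ on $M'$ with supercommutators $[\eta_i,z_l]=\delta_{il}$.

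If $z_1$ is odd, then $\eta_1z_1+z_1\eta_1=1$ gives $\ker z_1=z_1M'$. If $z_1$ is even and $z_1w=0$, then $z_1^n\eta_1^nw=(-1)^nn!\,w$ for all $n$. So $w\in\bigcap_nz_1^nM'$, which is zero by Krull's intersection theorem over the even part of $R$. In both cases $\operatorname{Tor}_{>0}^{\mathbb C[z_1]}(\mathbb C,M')=0$.

The operators $\eta_2,\dots,\eta_s$ descend to $M'/z_1M'$. Induction and change of rings finish the proof. ∎

**Lemma 4.** *Let $U$ be a classical KL-module. Let $M=P\otimes U$, with $P$ acting on the first factor and $\mathfrak a$ acting diagonally. Then $\rho_M$ is a quasi-isomorphism.*

*Proof.* We use the change of variables from [KW]. By (5), $C(P)$ is polynomial in the derivatives of the $b_A$, $db_A$ and $c^A$, together with the variables $D^r\psi_a$ for $a\in\mathfrak g_{\le0}$. Call these last variables *currents*.

Let $h$ be the odd derivation with $h(\partial^ndb_A)=\partial^nb_A$ that kills the other variables and $U$. Then $[d,h]=N_1+T_1$, where $N_1$ counts the variables $\partial^nb_A$ and $\partial^ndb_A$, and the derivation $T_1$ is nonzero only on currents.

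For a current $p$ we have $T_1p=h(\sum c^i\xi_ip)$. Each $\xi_ip$ is a linear combination of $1$, currents and elements $\partial^n\mu(u_A)$. By (5), $h(\partial^n\mu(u_A))=\partial^nb_A$. So $T_1p$ involves only ghosts.

Thus $T_1$ lowers the number of currents, and $N_1+T_1$ is invertible on the part where $N_1>0$. That part is $\ker\rho_M$, and $h$ preserves it. Hence $\ker\rho_M$ is acyclic. ∎

**Proof of (a).** Suppose the weights of $M$ are at least $w_0$. Multiplication $P\otimes M\to M$ is a surjection of KL-modules and is bijective in weight $w_0$. Repeating this construction on kernels gives a resolution $M_\bullet\to M$ by modules as in Lemma 4. The weights of $M_r$ are at least $w_0+r/2$.

Consider the following square, with direct sum total complexes:
$$\begin{array}{ccc}
\operatorname{Tot}C(M_\bullet)&\longrightarrow&C(M)\\
\downarrow&&\downarrow{\scriptstyle\rho_M}\\
\operatorname{Tot}\mathrm{CE}(\bar M_\bullet)&\longrightarrow&\mathrm{CE}(\bar M).
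\end{array}$$
Three of its arrows are quasi-isomorphisms.

* *Top.* The subcomplex of weight at most $w$ involves only finitely many $M_r$, and these give a finite resolution of $C(M)_{\le w}$. Take the union over $w$.
* *Left.* Apply Lemma 4 to the subcomplex with $r\le r_0$, and take the union over $r_0$.
* *Bottom.* By Lemma 2 and the same filtration, this map is quasi-isomorphic to $\bar M_\bullet^{\mathfrak m}\to\bar M^{\mathfrak m}$. The latter is a resolution, because Lemmas 2 and 3 show that $M\mapsto\bar M^{\mathfrak m}$ is exact.

Hence $\rho_M$ is a quasi-isomorphism. Lemma 2 now gives the vanishing and $H^0(M)\cong\bar M^{\mathfrak m}$. Lemmas 1 and 2 give $\bar M/(y)\bar M\cong(\bar P/(y))\otimes_W\bar M^{\mathfrak m}\cong\bar M^{\mathfrak m}$. ∎

**Proof of (b).** The map $\rho_M$ respects products and $D$. A degree zero cocycle has the form $a+X$, with $a\in M$ and $X$ in the square of the ideal generated by the ghosts. Its image is $a$ modulo $IM$.

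By the Leibniz rule, the bracket of two such cocycles $a+X$ and $a'+X'$ equals $[a_\lambda a']$ modulo ghosts. So $\rho_M$ carries their bracket to the bracket of the Hamiltonian reduction. ∎

## 4. Proof of Theorem 2

The proof is the same in the classical and quantum cases. Decoupling BRST quartets by conjugation is a familiar device in physics, and automorphisms of Drinfeld–Sokolov complexes are used for another purpose in [ACF]. Here a weight bound makes the procedure stop after two corrections.

We work in $C=V\otimes\mathcal F(\mathfrak g)\otimes\mathrm{Gh}$.

**Step 1: shift the free fields.** The even derivation $-\kappa^{-1}\psi_{f(0)}$ is locally nilpotent and kills $V$ and $\mathrm{Gh}$. By (2), its exponential $\sigma$ satisfies
$$\sigma(\psi_a)=\psi_a+(f|a),\qquad
\sigma(J_a)=J_a-\kappa^{-1}\psi_{[f,a]}+(F_\kappa|a). \tag{6}$$
The last term comes from $(f|[f,a])=-2(F|a)$.

For $u\in\mathfrak g_{1/2}$, put $\Phi_u=-\kappa^{-1}\psi_{[f,u]}$. Invariance of the form gives
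$$[\Phi_u{}_\lambda\Phi_v]=\kappa^{-1}([f,v]\,|\,[f,u])=(F_\kappa|[u,v]).$$
This pairing is nondegenerate because the grading is good. The orthogonal complement of $[f,\mathfrak g_{1/2}]$ in $\mathfrak g_0$ is $\mathfrak g_0^f$. Hence $\mathcal F(\mathfrak g_0)=\Phi\otimes\mathcal F(\mathfrak g_0^f)$.

Let $K$ be generated by the $\bar b_\alpha$, the $\bar c^\alpha$, and the $\psi_a$ with $a\in\mathfrak g_{>0}\oplus\mathfrak g_{<0}$. Then
$$C=B\otimes K,\qquad B=C_{DS}(V)\otimes\mathcal F(\mathfrak g_0^f).$$

**Step 2: contract $K$.** Bigrade $C$ by $(\#c-\#b,\ \#\bar c-\#\bar b)$, now counting unbarred and barred ghosts separately. By (6),
$$\sigma Q=Q_0+Q_1,\qquad Q_0=\sum_\alpha(-1)^{|\alpha|+1}\psi_{u_\alpha}\bar c^\alpha\in K,$$
where $Q_0$ has bidegree $(0,1)$ and $Q_1$ has bidegree $(1,0)$.

Put $\delta=Q_{0(0)}$. It kills $B$ and sends $\bar b_\alpha$ to $\psi_{u_\alpha}$. Since $\kappa\neq0$, it maps $\{\psi_a:a\in\mathfrak g_{<0}\}$ isomorphically onto the span of the $\bar c^\alpha$. So the span $Z$ of the generators of $K$ is an acyclic complex.

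Creation modes identify $K$ with the symmetric superalgebra on $\mathbb C[\partial]\otimes Z$. Both $\delta$ and $\partial$ act as derivations of this symmetric algebra. Choose a contraction of $Z$ and extend it to a derivation of the symmetric algebra that commutes with $\partial$. Divide it by $m$ on polynomials of degree $m>0$, and extend it to $B\otimes K$.

We obtain an odd linear operator $h$ of bidegree $(0,-1)$. It preserves weight, commutes with $\partial$, and satisfies
$$\delta h+h\delta=1-\pi, \tag{7}$$
where $\pi:C\to B$ is the projection onto polynomial degree zero in $K$. In particular, $H(K,\delta)=\mathbb C$.

For $u\in\mathfrak n$, each monomial of $q_u$ has positive $\operatorname{ad}x$-degree, so it contains a generator of $K$. The projection $\pi$ also kills the terms containing barred ghosts, and it kills $\psi_{[f,u]}$ for $u\in\mathfrak g_{\ge1}$. So (6) gives
$$\pi Q_1=Q_{DS}. \tag{8}$$

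**Step 3: admissible conjugations.** Suppose $R\in C$ is even, has bidegree $(j,-j)$ with $j\ge1$, and has weight at most $1$. Each monomial of $R$ contains at least $j$ factors $\bar b$, each of weight at least $\frac12$. This has three consequences.

* If $j\ge3$, then $R=0$.
* No $\tilde J$ occurs in $R$, so $R\in\mathcal F(\mathfrak g)\otimes\mathrm{Gh}$.
* The derivation $R_{(0)}$ is locally nilpotent. Indeed, it does not raise weight and it lowers the second degree, which is at least $-2w$ in weights at most $w$.

So $\exp R_{(0)}$ is an automorphism of $\mathcal F(\mathfrak g)\otimes\mathrm{Gh}$ that preserves cohomological degree. It acts as the identity on $V$.

**Step 4: remove the mixed terms.** We compute in the Lie superalgebra $C/\partial C$, with bracket $[a,b]=a_{(0)}b$. The operators $h,\pi$ and the identity (7) descend to it, and $\delta=[Q_0,\cdot\,]$.

The equation $[\sigma Q,\sigma Q]=0$ gives $\delta Q_1=0$. Put $R_1=hQ_1$. By (7) and (8), $Q_1=Q_{DS}+\delta R_1$. Since $[R_1,Q_0]=-\delta R_1$, we get
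$$e^{R_{1(0)}}\sigma Q=Q_0+Q_{DS}+X_2+X_3 .$$
Here $X_j$ has bidegree $(j,1-j)$ and weight at most $1$. There are no terms with $j\ge4$, because they would contain three factors $\bar b$.

This element has zero self-bracket. In bidegree $(2,0)$ that says
$$2\delta X_2+[Q_{DS},Q_{DS}]=0.$$
The projection $\pi$ kills the first term and fixes the second, so both vanish. Also $\pi X_2=0$ by bidegree. Hence $X_2=\delta R_2$ with $R_2=hX_2$, and
$$e^{R_{2(0)}}e^{R_{1(0)}}\sigma Q=Q_0+Q_{DS}+X_3',$$
where $X_3'$ has bidegree $(3,-2)$ and weight at most $1$.

The self-bracket in bidegree $(3,-1)$ gives $\delta X_3'=0$, so $X_3'=\delta hX_3'$. But $hX_3'$ has bidegree $(3,-3)$ and vanishes by Step 3. Therefore the automorphism
$$\Theta=e^{R_{2(0)}}\,e^{R_{1(0)}}\,\sigma$$
satisfies $\Theta Q\equiv Q_{DS}+Q_0$ modulo $\partial C$.

Total derivatives have vanishing zero mode on every module. So $\mathrm{id}_M\otimes\Theta$ intertwines $d$ with $Q_{DS(0)}+\delta$. It respects algebra and module structures because $\Theta$ is an automorphism. The Künneth formula completes the proof. ∎

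Theorem 2 transfers results about ordinary reduction of modules to SUSY reduction. For example, let $\mathfrak g$ be simple and let $F$ be a lowest root vector, with the minimal grading. Arakawa [A1] proved that, at every level $k$, the functors $H^i_{DS}$ with $i\ne0$ vanish on the affine category $\mathcal O_k$. He also proved that $H^0_{DS}(L(\lambda))$ is zero if $\langle\lambda,\alpha_0^\vee\rangle\in\mathbb Z_{\ge0}$, and irreducible otherwise. Tensoring with the Fock module $\mathcal F(\mathfrak g_0^f)$ preserves irreducibility, so we obtain:

**Corollary.** *In this minimal case, let $k\ne-h^\vee$. Then $M\mapsto H(M\otimes\mathcal F(\mathfrak g))$ is concentrated in degree zero and exact on $\mathcal O_k$. It sends $L(\lambda)$ to zero if $\langle\lambda,\alpha_0^\vee\rangle\in\mathbb Z_{\ge0}$, and to an irreducible module over the SUSY W-algebra otherwise.*

## 5. Proof of Theorem 3

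Let $\kappa=0$. All modes of the $\psi_a$ now supercommute. This gives a filtration that is bounded below and keeps the constants $(f|u)$ in the associated graded differential.

**Proof of (a).** Let $\Gamma_pM$ consist of the vectors killed by every product of $p+1$ modes $\psi_{a(n)}$ with $n\ge0$. Put $\Gamma_{-1}M=0$. The filtration is exhaustive, because these modes lower weight.

The commutator of a $J$-mode with a $\psi$-mode is a $\psi$-mode. So the modes shift the filtration index by at most the following amounts:

| | $n<0$ | $n\ge0$ |
|---|---|---|
| $J_{a(n)}$ | $1$ | $0$ |
| $\psi_{a(n)}$ | $0$ | $-1$ |

Let the modes act on $\operatorname{gr}M$ in these degrees. By (2), the negative modes supercommute and define a $P$-module structure. The nonnegative modes give an $\mathfrak a$-action satisfying the Leibniz rule. Thus $\operatorname{gr}M$ is a classical KL-module.

Call $J,b,\bar c$ *upper* generators and $\psi,\bar b,c$ *lower* generators. Filter $\mathrm{Gh}$ by the number of upper factors. Each upper ghost pairs with a lower one. So the first row of the table holds for all upper generators, and the second for all lower generators.

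Every monomial of $Q$ contains exactly one upper generator. Its zero mode is a sum of normally ordered products of modes, each containing some number $r\ge1$ of nonnegative modes. Such a product shifts the filtration by at most $1-r$.

Hence $d$ preserves the filtration of $C(M)$, and $\operatorname{gr}d$ consists of the terms with $r=1$. These terms form the classical differential, so
$$\operatorname{gr}C(M)=C(\operatorname{gr}M).$$
The filtration is exhaustive and bounded below, so its spectral sequence converges. By Theorem 1, the first page is the Hamiltonian reduction of $\operatorname{gr}M$, in total degree zero. This proves (a). ∎

**Proof of (b).** Let $\mathcal S\subset\bar P$ be the algebra generated by the undifferentiated $\psi_a$. At $\kappa=0$, the only modes in $\mathfrak m$ that act nontrivially on $\mathcal S$ are the $J_{u(0)}$. Their dual gauge variables are the $\psi_v$ with $v\in Y$. So $T$ and $N$ preserve $\mathcal S$, and Lemma 1 gives
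$$W\cap\mathcal S=\mathbb C[\omega_a].$$

Filter $\mathcal V^0$ by the number of factors $J$. This filtration also obeys the table, so the proof of (a) applies to it. The resulting filtration of $C(\mathcal V^0)$ counts upper generators. It satisfies $(\Gamma_p)_{(n)}\Gamma_q\subset\Gamma_{p+q-1}$ for $n\ge0$, and by the PBW theorem its associated graded PVA is $C(P)$. Hence $\operatorname{gr}H^0(\mathcal V^0)=W$.

Let $\mathcal A=\mathbb C[\psi_a,\bar b_\alpha,c^\alpha]$ be the polynomial algebra in the undifferentiated lower generators. The formula for $Q$ shows that $\mathcal A$ is $d$-stable. It lies in $\Gamma_0=\operatorname{gr}_0$, so it is the same differential graded algebra in the quantum and classical complexes.

The homotopy of Lemma 4 preserves $\mathcal A$. Thus $\rho_P$ restricts to a quasi-isomorphism $\mathcal A\to\mathcal S\otimes\mathbb C[c^\alpha]$. This gives
$$H^0(\mathcal A)=W\cap\mathcal S=\mathbb C[\omega_a].$$
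Inclusion in the quantum complex now defines a multiplicative map $\iota:\mathbb C[\omega_a]\to H^0(\mathcal V^0)$. Put $\Omega_a=\iota(\omega_a)$.

Let $p,q\in\mathcal A$. Then $[p_\lambda q]=0$. Since $Dp\in\Gamma_1$, the quantum bracket $[Dp_\lambda q]$ has coefficients in $\Gamma_0$, so it equals the classical bracket.

The classical bracket $[Dp_\lambda q]$ is independent of $\lambda$ and lies in $\mathcal A$. This holds for generators by (2) and the ghost relations, and it follows in general from the Leibniz rule and skew-symmetry. Apply it to cocycles representing $\omega_a$ and $\omega_b$. The bracket is a cocycle of $\mathcal A$, so its class is a polynomial $\beta_{ab}(\omega)$. Applying $\iota$ gives the stated quantum brackets.

Finally, the symbols of $\partial^n\Omega_a$ and $\partial^nD\Omega_a$ are $\partial^n\omega_a$ and $\partial^nD\omega_a$. These freely generate $W$ by Theorem 1(c). So the ordered monomials in the quantum fields form a basis of $H^0(\mathcal V^0)$. ∎

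**The hypothesis $\kappa\ne0$ in Theorem 2 is necessary.** Take $\mathfrak g=\mathfrak{osp}(1|2)$. Then $\mathfrak g_0^f=0$, and there is a single generator $\Omega$, which is odd. Theorem 3 and parity give $[D\Omega_\lambda\Omega]=t\,\Omega$ for some $t\in\mathbb C$. Applying $D$ gives $[D\Omega_\lambda D\Omega]=t\,D\Omega$, and skew-symmetry forces $t=0$. So the critical SUSY W-algebra is commutative.

The ordinary critical W-algebra is not commutative. In the Miura realization [KW], its odd generator has the form $G={:}p\varphi{:}+s\,\partial\varphi$. Here $p$ is a central current, $\varphi$ is a free fermion and $s\in\mathbb C$. Thus $G_{(0)}G$ contains a nonzero multiple of $p^2$.
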